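\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\abs}{\mathrel{\unlhd}}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\lvl}{lvl}
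\DeclareMathOperator{\alg}{\mathbf{alg}}
\DeclareMathOperator{\CSP}{CSP}

\title{Two cyclic polymorphisms classify the oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every oriented tree $\HH$, the $\HH$-coloring problem is
governed by the cyclic polymorphisms of arities two and three. If $\HH$ has a
binary one, then $\HH$ has tree duality. If it has a ternary one but no binary
one, then it has cyclic polymorphisms of precisely the odd arities, and the
problem is tractable. If it has neither, then the problem is
\textbf{NP}-complete. In particular, arc consistency and the basic linear
programming relaxation solve the same oriented trees, and these trees can be
recognized in polynomial time. We also prove that the $\HH$-coloring problem is
\textbf{NP}-complete for almost all oriented trees, which answers a question of
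Bodirsky, Bul\'in, Starke and Wernthaler. Finally, we construct a tractable
special tree whose algebra of idempotent polymorphisms is not always absorbing,
which solves a problem of Bul\'in.
\end{abstract}

\section{Introduction}

Every finite relational structure $\mathbb A$ gives rise to a Constraint
Satisfaction Problem, denoted by $\CSP(\mathbb A)$:
\begin{quote}
INPUT: A finite structure $\mathbb X$ in the signature of $\mathbb A$.\\
QUESTION: Does $\mathbb X$ map homomorphically to $\mathbb A$?
\end{quote}
When the template is a digraph $\HH$, one speaks of $\HH$-coloring. Bulatov
\cite{Bulatov} and Zhuk \cite{Zhuk} proved the conjecture of Feder and Vardi
\cite{FV} that each such problem is in \textbf{P} or \textbf{NP}-complete. By
the work of Barto and Kozik \cite{BK}, the border can be described by cyclic
polymorphisms. The tractable side consists of the templates that have a cyclic
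polymorphism of some arity $n\ge 2$, and then every prime $n>|A|$ will do.

In general, small arities say little. The directed triangle is tractable, but it
has no ternary cyclic polymorphism. It has a commutative binary polymorphism,
but it is not solved by arc consistency. Even cyclic polymorphisms of all
arities do not guarantee that linear programming solves the problem \cite{CK}.

Oriented trees have long served as a test case for this theory. Gutjahr, Welzl
and Woeginger \cite{GWW} found the first \textbf{NP}-complete one, and Hell,
Ne\v set\v ril and Zhu \cite{HNZ} began the study of their dualities. Barto,
Kozik, Mar\'oti and Niven \cite{triads} classified the special triads. Barto and
Bul\'in \cite{polyads} treated special polyads, and showed that for them tree
duality is equivalent to the existence of a commutative polymorphism. Bul\'in
\cite{Bulin} proved that tractable special trees have bounded width, and
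conjectured the same for all oriented trees. Each of these proofs passes to the
top and bottom levels of the tree, and the definition of a special tree is made
to permit this. Bodirsky, Bul\'in, Starke and Wernthaler \cite{BBSW} examined by
computer all oriented trees with at most 20 vertices.

In this paper we determine the cyclic polymorphisms of arbitrary oriented trees.
The set of their arities is always one of three sets: all $n\ge2$, all odd
$n\ge 3$, or the empty set. In the first case the tree has tree duality. Thus
two tests, of arities two and three, separate the trees solved by arc
consistency, the remaining tractable trees, and the hard trees.

We also settle two open problems. The first one, from \cite{BBSW} (see also
\cite[Section 17]{Bodirsky}), asks whether a random oriented tree is
\textbf{NP}-hard with probability tending to one. It is. The second one, from
\cite[Section 6]{Bulin}, asks whether the algebra of a Taylor oriented tree must
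be always absorbing. It need not be, even for special trees.

The main new tool replaces the single passage to the top and bottom levels by a
recursion. To each connected part of $\HH$ lying between two levels we attach an
undirected tree, on which the polymorphisms of $\HH$ still act. Descending
through these trees, we show that a subalgebra which cannot be reduced by
absorption is arranged around one vertex of $\HH$, like the leaves of a star.

\subsection*{Organization of the paper}

Section~2 fixes the terminology, and Section~3 states the results. Section~4
collects the algebraic tools, among them a proposition on group actions on
Taylor algebras. Section~5 proves the classification. Sections~6 and~7 solve the
two open problems, and Section~8 contains closing remarks.

\section{Preliminaries}

All digraphs, algebras and groups are finite. We use \cite{Bulin} as a reference
for notions that are not defined here.

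\subsection{Digraphs}

A \emph{walk} in a digraph may traverse arcs in either direction. Its
\emph{pattern} is the sequence of these directions. A connected digraph $\GG$ is
\emph{balanced} if there is a function $\lvl\colon G\to\mathbb Z$ that increases
by one along each arc. This function is unique up to an additive constant. Its
least and greatest values determine the \emph{bottom} and \emph{top} levels, and
their difference is the \emph{height}. The levels visited by a walk depend only
on its pattern and on the level where it starts.

An \emph{oriented tree} $\HH$ is an orientation of a tree, and is always
balanced. The \emph{branches} at a vertex $c$ are the connected components of
$\HH-c$. An oriented path is \emph{minimal} if its initial vertex is its only
bottom vertex and its terminal vertex is its only top vertex. A \emph{special
tree} arises from an oriented tree of height one by replacing its arcs with
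minimal paths of a common height.

\begin{lemma}[\cite{HHMN}]\label{lem:minpaths}
For minimal paths $\PP_1,\dots,\PP_k$ of the same height there is a minimal path
of that height which maps homomorphically onto each $\PP_i$.
\end{lemma}

\subsection{Polymorphisms}

A $k$-ary \emph{polymorphism} of $\HH$ is a homomorphism $f\colon\HH^k\to\HH$.
Applied to $k$ walks with a common pattern, it yields a walk with that pattern.
It is \emph{idempotent} if $f(x,\dots,x)=x$, and \emph{cyclic} if $k\geq 2$ and
$f(x_1,\dots,x_k)=f(x_2,\dots,x_k,x_1)$. A binary cyclic polymorphism is called
\emph{commutative}.

The core of an oriented tree is a retract of it, and hence an oriented tree. A
digraph has a cyclic polymorphism of arity $k$ if and only if its core has an
idempotent one. Indeed, cyclic polymorphisms pass between homomorphically
equivalent digraphs. On a core, $x\mapsto f(x,\dots,x)$ is an automorphism, and
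we can compose $f$ with its inverse.

\subsection{Algebras}

All algebras are idempotent, and subuniverses are nonempty. We write $\alg\HH$
for the algebra of all idempotent polymorphisms of $\HH$. Relations that are
primitive positive definable in $\HH$ are subuniverses of its powers. An algebra
is \emph{Taylor} if it has a weak near-unanimity term operation \cite{MM}. An
idempotent cyclic operation is such an operation.

A \emph{tolerance} of $\mathbf B$ is a reflexive and symmetric subuniverse of
$\mathbf B^2$. It is \emph{connected} if it is connected as a graph, and
\emph{proper} if it differs from $B^2$. A subuniverse $C$ \emph{absorbs}
$\mathbf B$ via a term operation $t$, written $C\abs\mathbf B$, if $t$ takes a
value in $C$ whenever at most one argument lies outside $C$. If $t$ can be chosen
binary, then $C$ is \emph{2-absorbing}.

\subsection{Lists and arc consistency}

A \emph{list system} for an input digraph $\GG$ assigns a nonempty set
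$D_v\subseteq H$ to each $v\in G$. A \emph{solution} is a homomorphism
$h\colon\GG\to\HH$ with $h(v)\in D_v$ for all $v$. The system is \emph{arc
consistent} if, for each arc $u\to v$, every element of $D_u$ has an
out-neighbor in $D_v$ and every element of $D_v$ has an in-neighbor in $D_u$.
The arc consistency algorithm decides in polynomial time whether a given system
has an arc consistent subsystem.

\begin{observation}\label{obs:generate}
Fix a set of polymorphisms of $\HH$. If each list of an arc consistent system is
replaced by the subuniverse it generates, the system remains arc consistent.
\end{observation}

\begin{proof}
The set of out-neighbors of a subuniverse is a subuniverse, and so is the set of
its in-neighbors.
\end{proof}

The digraph $\HH$ has \emph{tree duality} (or \emph{width~1}) if every $\GG$ with
an arc consistent list system maps to $\HH$. This holds if and only if $\HH$ has
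totally symmetric polymorphisms of all arities \cite{FV,DP}. The basic linear
programming relaxation solves $\CSP(\HH)$ if and only if $\HH$ has symmetric
polymorphisms of all arities \cite{Kun}.

\section{The main results}

\begin{theorem}\label{thm:main}
Every oriented tree $\HH$ satisfies exactly one of the following.
\begin{enumerate}[(1)]
\item $\HH$ has a commutative polymorphism. Then $\HH$ has tree duality, and so
it has cyclic polymorphisms of all arities.
\item $\HH$ has a ternary cyclic polymorphism but no commutative one. Then it has
a cyclic polymorphism of arity $n\geq 2$ exactly when $n$ is odd, and $\CSP(\HH)$
is in \textbf{P}.
\item $\HH$ has neither. Then it has no cyclic polymorphism at all, and
$\CSP(\HH)$ is \textbf{NP}-complete.
\end{enumerate}
\end{theorem}

All three cases occur. Oriented paths belong to (1). The tree on 19 vertices
from \cite{BBSW} that is not solved by arc consistency belongs to (2), and the
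hard trees of \cite{triads,BBSW} belong to (3).

\begin{corollary}\label{cor:AC}
Arc consistency solves $\CSP(\HH)$ for an oriented tree $\HH$ if and only if the
basic linear programming relaxation does. Whether this is the case can be decided
in time polynomial in $|H|$.
\end{corollary}

Our second theorem shows that case (3) is the typical one.

\begin{theorem}\label{thm:random}
Let $\TT_n$ be a uniformly random oriented tree on $\{1,\dots,n\}$. The
probability that $\CSP(\TT_n)$ is \textbf{NP}-complete tends to $1$ as
$n\to\infty$.
\end{theorem}

An algebra is \emph{always absorbing} if each of its subuniverses is absorbed by
a singleton.

\begin{theorem}\label{thm:example}
There is a special tree $\HH$ with an idempotent commutative polymorphism such
that $\alg\HH$ has a three-element subalgebra with no proper absorbing
subuniverse. In particular, $\alg\HH$ is Taylor but not always absorbing.
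Moreover, $\CSP(\HH)$ is \textbf{P}-complete.
\end{theorem}

\section{Algebraic tools}

\subsection{Results from the literature}

\begin{theorem}[\cite{BJK,Bulatov,Zhuk}]\label{thm:dichotomy}
Let $\HH$ be a core digraph. If $\alg\HH$ is Taylor, then $\CSP(\HH)$ is in
\textbf{P}. Otherwise it is \textbf{NP}-complete.
\end{theorem}

A subuniverse $R\leq\mathbf M\times\mathbf N$ is \emph{subdirect} if it projects
onto both factors. It is \emph{linked} if, in addition, it is connected as a
bipartite graph.

\begin{theorem}[Absorption Theorem, {\cite[Theorem 2.3]{BK}}]\label{thm:absorption}
Let $\mathbf M$ and $\mathbf N$ be subalgebras of a Taylor algebra, neither of
which has a proper absorbing subuniverse. Then the only linked subuniverse of
$\mathbf M\times\mathbf N$ is $M\times N$.
\end{theorem}

We use the following elementary facts freely (see \cite{BK}). Absorption is
transitive. It is preserved by images and preimages under surjective
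homomorphisms. One term operation, of arity at least three, witnesses all
absorbing subuniverses of $\mathbf B$ at once, so their nonempty intersections
absorb as well. If $\tau$ is a tolerance and $C\abs\mathbf B$, then the set
$\tau[C]$ of $\tau$-neighbors of $C$ absorbs $\mathbf B$.

A \emph{near-unanimity} operation has arity at least three, and returns $x$
whenever all its arguments but at most one are equal to $x$.

\begin{theorem}\label{thm:clique}
A connected reflexive undirected graph with a near-unanimity polymorphism has a
nonempty clique that is mapped onto itself by every automorphism.
\end{theorem}

Such a graph is dismantlable by a theorem of Larose, Loten and Z\'adori
\cite{LLZ}, and dismantlable graphs have invariant cliques \cite{Polat,HOP}.

\subsection{Groups acting on Taylor algebras}

Cyclic operations are related to fixed points of automorphisms in
\cite{BKMMN,CK}. We need the following information about a minimal action.

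\begin{proposition}\label{prop:minimal}
Let a group $\Gamma$ act by automorphisms on a Taylor algebra $\mathbf B$, and
suppose that $B$ is the only $\Gamma$-invariant subuniverse.
\begin{enumerate}[(a)]
\item $\mathbf B$ has no proper connected tolerance.
\item If $|\Gamma|$ is odd, then $\mathbf B$ has no two-element homomorphic
image.
\end{enumerate}
\end{proposition}

The proof follows the method of \cite{BK} of working with minimal absorbing
subuniverses. Let $\cM$ be the set of those of $\mathbf B$. They are pairwise
disjoint, and they have no proper absorbing subuniverses. For $C\abs\mathbf B$,
let $\cM(C)$ consist of the members of $\cM$ contained in $C$. For a tolerance
$\tau$, let $\cG(\tau)$ be the reflexive graph on $\cM$ in which $M$ and $N$ are
adjacent when $\tau$ meets $M\times N$. Let $t$ be a term operation of arity
$k\ge3$ that witnesses all absorbing subuniverses of $\mathbf B$.

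\begin{lemma}\label{lem:lift}
Let $\tau$ be a tolerance, let $\mathbb X$ be a graph, and let
$C_x\abs\mathbf B$ for $x\in X$. Suppose that there is a homomorphism
$h\colon\mathbb X\to(B;\tau)$ with $h(x)\in C_x$ for all $x$. Then there is a
homomorphism $\mathbb X\to\cG(\tau)$ that sends each $x$ into $\cM(C_x)$.
\end{lemma}

\begin{proof}
The homomorphisms $\mathbb X\to(B;\tau)$ form a subuniverse $P$ of $\mathbf B^X$.
It contains the constant maps, so it projects onto each factor. The set
$P'=P\cap\prod_x C_x$ is nonempty and absorbs $P$ via $t$. Let $P''$ be a minimal
absorbing subuniverse of $P'$. Then $P''\abs P$, so the projection
$M_x\subseteq C_x$ of $P''$ absorbs $\mathbf B$. A proper absorbing subuniverse
of $M_x$ would pull back to one of $P''$. Hence $M_x\in\cM$, and $x\mapsto M_x$
is the required homomorphism.
\end{proof}

\begin{lemma}\label{lem:onetolerance}
Let $\tau$ be a connected tolerance of $\mathbf B$.
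\begin{enumerate}[(a)]
\item If $M$ and $N$ are adjacent in $\cG(\tau)$, then $M\times N\subseteq\tau$.
\item For every $C\abs\mathbf B$, the graph $\cG(\tau)$ is connected on $\cM(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a standard argument twice. Suppose that $P\abs\mathbf Q$ via $t$, and that
$p,p'\in P$ are joined by a sequence in $Q$ in which each step belongs to one of
some given tolerances of $\mathbf Q$. Pass from $t(p,\dots,p)$ to
$t(p',\dots,p')$ by moving one argument at a time along the sequence. This
produces a sequence of the same kind inside $P$.

(a) Let $R=\tau\cap(M\times N)$. Its projections $M\cap\tau[N]$ and
$N\cap\tau[M]$ absorb $\mathbf B$, so $R$ is subdirect. As $\tau$ is reflexive
and connected, any two of its pairs are joined by a sequence of pairs in which
consecutive ones share a coordinate. Since $R\abs\tau$, the same is true within
$R$. Thus $R$ is linked, and Theorem~\ref{thm:absorption} applies.

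(b) Any two distinct $M,N\in\cM(C)$ are joined by a $\tau$-path, and hence by one
inside $C$. Apply Lemma~\ref{lem:lift} to this path, with the sets
$M,C,\dots,C,N$.
\end{proof}

\begin{lemma}\label{lem:intersection}
Let $\rho$ be the intersection of connected tolerances $\tau_1,\dots,\tau_r$.
Then $\cG(\rho)$ is connected and has a near-unanimity polymorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:onetolerance}(a), $\cG(\rho)$ is the intersection of the graphs
$\cG(\tau_j)$, and adjacent vertices $M,N$ satisfy $M\times N\subseteq\rho$. We
show by induction on $j$ that $\cG(\tau_1)\cap\dots\cap\cG(\tau_j)$ is connected
on $\cM(C)$ for every $C\abs\mathbf B$. The case $j=1$ is
Lemma~\ref{lem:onetolerance}(b).

For $j>1$, the same lemma shows that it is enough to connect two members
$M,N\in\cM(C)$ that are adjacent in $\cG(\tau_j)$. Let $I\subseteq C$ be the least
absorbing subuniverse containing $M\cup N$. Both $\tau_j[M]$ and $\tau_j[N]$
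absorb $\mathbf B$ and contain $M\cup N$, so they contain $I$. Therefore each
$L\in\cM(I)$ is adjacent to $M$ and $N$ in $\cG(\tau_j)$. It follows that
$\tau_j[L]$ contains $M\cup N$, and hence $I$. So $\cM(I)$ is a clique of
$\cG(\tau_j)$. By induction, $M$ and $N$ are joined within $\cM(I)$ by a path of
$\cG(\tau_1)\cap\dots\cap\cG(\tau_{j-1})$, and this is also a path of
$\cG(\tau_j)$.

Now choose $b_M\in M$ for each $M\in\cM$. The map
$(M_1,\dots,M_k)\mapsto t(b_{M_1},\dots,b_{M_k})$ is a homomorphism
$\cG(\rho)^k\to(B;\rho)$. Its value lies in $M$ whenever all arguments but at
most one equal $M$. Apply Lemma~\ref{lem:lift} with $C_x=M$ for these tuples and
$C_x=B$ for the others. The result is a near-unanimity polymorphism of
$\cG(\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimal}]
(a) Let $\tau$ be a connected tolerance, and let $\rho$ be the intersection of
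its images under $\Gamma$. The group $\Gamma$ acts on $\cG(\rho)$. By
Lemma~\ref{lem:intersection} and Theorem~\ref{thm:clique}, this graph has an
invariant clique. The union $U$ of its members is an invariant subset of $B$ with
$U\times U\subseteq\tau$. By minimality, $U$ generates $\mathbf B$. For $u\in U$
the subuniverse $\tau[u]$ contains $U$, so it equals $B$. Hence $\tau[b]$ contains
$U$ for every $b\in B$, and $\tau=B^2$.

(b) Suppose that a congruence $\theta$ has two classes. By Post's classification
\cite{Post}, the Taylor algebra $\mathbf B/\theta$ has a semilattice, majority or
minority term operation. Each of these generates symmetric operations of all odd
arities. Let $s$ be a term of arity $|\Gamma|$ that is symmetric on
$\mathbf B/\theta$. It is then symmetric on $\mathbf B/\varepsilon$, where
$\varepsilon$ is the intersection of the images of $\theta$ under $\Gamma$. For any
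$b\in B$, the $\varepsilon$-class of $s\bigl((\gamma b)_{\gamma\in\Gamma}\bigr)$ is
a proper invariant subuniverse, a contradiction.
\end{proof}

\section{The proof}

Fix an oriented tree $\HH$ and a set $\cF$ of its idempotent polymorphisms. All
algebras in this section have the signature $\cF$. We treat two settings at the
same time.
\begin{description}
\item[Setting I.] The set $\cF$ is arbitrary. An algebra is \emph{irreducible} if
it has no proper connected tolerance and no two-element homomorphic image.
\item[Setting II.] The set $\cF$ consists of one commutative operation $\cdot$. An
algebra is \emph{irreducible} if it has no proper 2-absorbing subuniverse.
\end{description}
In both settings, taking preimages shows that homomorphic images of irreducible
algebras are irreducible.

\subsubsection*{Structure of the proof}

In Subsection~\ref{sub:pieces} we cut $\HH$ into pieces and arrange these into
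undirected trees. In Subsection~\ref{sub:stars} we show that an irreducible
subalgebra of an undirected tree lies on a sphere. Subsection~\ref{sub:centers}
iterates this to find a center in $\HH$ itself. Subsection~\ref{sub:splitting}
shows that the irreducible lists of a connected input share their center, so
that all of them can be restricted to one branch. The last two subsections apply
this to a minimal list system, first in Setting~II and then in Setting~I.

\subsection{Pieces}\label{sub:pieces}

For an interval $J=[l,u]$ of integers, let $\HH_J$ be the subgraph induced on the
levels in $J$.

\begin{definition}
A \emph{$J$-piece} is a connected component of $\HH_J$ that meets both level $l$
and level $u$. A tuple of vertices is \emph{extreme} for $J$ if all its entries
are on level $l$, or all are on level $u$.
\end{definition}

\begin{lemma}\label{lem:climb}
If $X_1,\dots,X_k$ are $J$-pieces, then all extreme tuples of
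$X_1\times\dots\times X_k$ lie in one connected component of $(\HH_J)^k$.
\end{lemma}

\begin{proof}
This is trivial if $l=u$. Otherwise let $\mathbf x$ be a tuple on level $l$ and
$\mathbf y$ a tuple on level $u$. Extend the path from $x_i$ to $y_i$ by a new arc
into $x_i$ and a new arc out of $y_i$. We obtain minimal paths of the same
height. Take the path given by Lemma~\ref{lem:minpaths} and delete its two ends.
What remains gives a walk from $\mathbf x$ to $\mathbf y$ in $(\HH_J)^k$.
\end{proof}

Let $K$ be a $J$-piece. By Lemma~\ref{lem:climb}, each extreme tuple of $K^k$ is
connected in $(\HH_J)^k$ to a constant tuple. An idempotent polymorphism
therefore maps it to a vertex of $K$ on the same level. In other words,
\begin{equation}\label{eq:levels}
\text{the bottom level and the top level of a piece are subuniverses.}
\end{equation}

Suppose that $l<u$. Put $J^-=[l,u-1]$ and $J^+=[l+1,u]$. For $I\in\{J^-,J^+\}$, let
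$\cP(K,I)$ be the set of $I$-pieces contained in $K$. We turn it into an algebra.

Let $f\in\cF$ and $X_1,\dots,X_k\in\cP(K,I)$. The intervals $I$ and $J$ share an
endpoint. By \eqref{eq:levels}, $f$ maps the tuples of $X_1\times\dots\times X_k$
on that level to vertices of $K$ on that level. By Lemma~\ref{lem:climb}, $f$ then
maps all the tuples that are extreme for $I$, preserving their levels, into a
single member of $\cP(K,I)$. We call this member $f(X_1,\dots,X_k)$. The algebra
$\cP(K,I)$ is idempotent, and in Setting~II it is commutative.

Let $T(K)$ be the bipartite graph with color classes $\cP(K,J^-)$ and
$\cP(K,J^+)$, in which adjacency is defined as follows. If $K$ has height one,
the pieces are single vertices, and $T(K)$ is the underlying tree of $K$. If the
height is at least two, then two pieces are adjacent when they intersect. In that
case we put $J^0=[l+1,u-1]$.

\begin{lemma}\label{lem:nerve}
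The graph $T(K)$ is a tree, and its adjacency relation is a subuniverse of
$\cP(K,J^-)\times\cP(K,J^+)$. If $K$ has height at least two and $K'$ is a vertex
of $T(K)$, then $Z\mapsto K'\cap Z$ is an injective homomorphism from the
neighborhood of $K'$ to $\cP(K',J^0)$.
\end{lemma}

\begin{proof}
For height one this follows from \eqref{eq:levels}. Let the height be at least
two.

Every component $Z$ of $K\cap\HH_{J^-}$ has an arc to level $u$, since $K$ is
connected. So $Z$ meets level $u-1$. Symmetrically, every component of
$K\cap\HH_{J^+}$ meets level $l+1$. If $Z$ meets level $l$, it is a $J^-$-piece.
Otherwise it lies in a component of $K\cap\HH_{J^+}$ that meets level $u$, and
this component is a $J^+$-piece. The same holds with the signs exchanged. Hence
every arc of $K$ lies in a vertex of $T(K)$, and $T(K)$ is connected. Distinct
pieces of the same color are disjoint, so $T(K)$ is the intersection graph of a
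family of subtrees of a tree. Such graphs are chordal \cite{Gavril}. A connected
bipartite chordal graph is a tree.

Let $X\in\cP(K,J^-)$ and $Y\in\cP(K,J^+)$ intersect. Then $X\cap Y$ is connected,
and it is a component of $\HH_{J^0}$. It meets level $l+1$, because $X$ is
connected and meets level $l$. Similarly it meets level $u-1$. So it is a
$J^0$-piece.

Now let $X_i$ be adjacent to $Y_i$ for $i=1,\dots,k$, and let $f\in\cF$. Choose
tuples $\mathbf x$ on level $u-1$ and $\mathbf y$ on level $l+1$ in
$\prod_i(X_i\cap Y_i)$. Then $f(\mathbf x)$ lies in $f(X_1,\dots,X_k)$ on level
$u-1$, and $f(\mathbf y)$ lies in $f(Y_1,\dots,Y_k)$ on level $l+1$. By
Lemma~\ref{lem:climb}, $f(\mathbf x)$ and $f(\mathbf y)$ lie in one component of
$\HH_{J^0}$. This component is therefore $f(X_1,\dots,X_k)\cap f(Y_1,\dots,Y_k)$,
and adjacency is preserved.

If all $X_i$, or all $Y_i$, are equal to $K'$, then this component is by
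definition the value of $f$ on the pieces $X_i\cap Y_i$ in $\cP(K',J^0)$. So the
map in the statement is a homomorphism. It is injective because distinct
neighbors of $K'$ are disjoint.
\end{proof}

\subsection{Irreducible subalgebras of undirected trees}\label{sub:stars}

In Setting~II, the next lemma is a binary counterpart of the results on a
singleton absorbing subuniverse in \cite[Section 5.2]{Bulin}.

\begin{lemma}\label{lem:star}
Let $T=T(K)$, and let $S$ be an irreducible subalgebra of one of its color
classes, with $|S|\geq2$. Then $T$ has a vertex $o\notin S$ with the following
property. The map $\nu$, which sends $s\in S$ to the neighbor of $o$ on the path
to $s$, is a nonconstant homomorphism.
\end{lemma}

\begin{proof}
It suffices to find a vertex $o$ such that all elements of $S$ have the same
distance $e\geq1$ from $o$ and $\nu$ is nonconstant. Indeed,
$f(\nu(s_1),\dots,\nu(s_k))$ is then a neighbor of $o$. It is joined to
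$f(s_1,\dots,s_k)\in S$ by a walk of length $e-1$, so it equals
$\nu(f(s_1,\dots,s_k))$.

\emph{Setting I.} Let $2e$ be the greatest distance between elements of $S$, and
let $o$ be the midpoint of a path realizing it. Each element of $S$ has distance
at most $e$ from $o$, and this distance has the parity of $e$. Suppose that some
$a\in S$ has distance at most $e-2$ from $o$. Being joined by a walk of length
$2e-2$ is a proper tolerance of $S$. It relates $a$ to every element, so it is
connected, a contradiction.

\emph{Setting II.} Write $N(y)$ for the neighborhood of $y$. For each edge
$\{x,y\}$ we have $x\cdot x'=x$ for all $x'\in N(y)$, or $y\cdot y'=y$ for all
$y'\in N(x)$. Otherwise some $x'$ and $y'$ would give the 4-cycle
$x,\ y,\ x\cdot x',\ y\cdot y'$. Direct the edge towards $x$ if the first
alternative holds, and towards $y$ if it does not. The resulting oriented tree
has a sink $r$. Then $r\cdot z=r$ for every $z$ at distance two from $r$.

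Let $d(x)$ be the distance from $r$ to $x$. For $x,y$ of the same color we claim
that
\begin{equation}\label{eq:depth}
d(x\cdot y)\leq\max\{d(x),d(y)\},\qquad\text{and}\qquad
d(x\cdot y)\leq d(y)-2\ \text{ if } d(x)<d(y).
\end{equation}
For the first inequality, multiply two walks of equal length from $r$ to $x$ and
to $y$. For the second, let $z$ be the vertex at distance two from $r$ on the
path to $y$. Multiply walks of length $d(y)-2$ from $r$ to $x$ and from $z$ to
$y$, and use $r\cdot z=r$.

Let $m(x,y)=x\cdot(x\cdot(\cdots(x\cdot y)))$, with $|T|$ occurrences of $x$. By
\eqref{eq:depth} and commutativity, $d(m(x,y))\leq d(x)$, and the inequality is
strict if $d(y)<d(x)$. Put $t_0=x$ and $t_{i+1}=m(t_i,y)$. Then the binary term
$t=t_{|T|}$ satisfies $d(t(x,y))\leq\min\{d(x),d(y)\}$. Consequently the elements
of $S$ nearest to $r$ form a subuniverse that absorbs $S$ via $t$. By
irreducibility, $d$ is constant on $S$. We take for $o$ the last vertex shared by
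all the paths from $r$ to $S$.
\end{proof}

\subsection{Centers}\label{sub:centers}

\begin{definition}
Let $S$ be an algebra whose elements are vertices or connected subsets of $\HH$.
A vertex $c\in H$ is a \emph{center} of $S$ if no element of $S$ equals or
contains $c$, and lying in the same branch at $c$ is a congruence of $S$ with at
least two classes.
\end{definition}

\begin{lemma}\label{lem:center}
Let $K$ be a $J$-piece of positive height, and let $I\in\{J^-,J^+\}$. Every
irreducible subalgebra $S$ of $\cP(K,I)$ with $|S|\ge2$ has a center in $K$.
\end{lemma}

\begin{proof}
We use induction on the height of $K$. Take $o$ and $\nu$ from
Lemma~\ref{lem:star}. If the height is one, then $o$ is a vertex of $K$. The
partition of $S$ by the branches at $o$ is the kernel of $\nu$, so $o$ is a
center.

Otherwise $o$ is a piece $K'\subseteq K$ whose height is smaller by one. By
Lemma~\ref{lem:nerve}, $\mu(s)=K'\cap\nu(s)$ defines a nonconstant homomorphism
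$S\to\cP(K',J^0)$. Its image is irreducible, and by induction it has a center
$c\in K'$.

For $s\in S$, let $U_s$ be the union of the pieces on the path of $T(K)$ from
$\nu(s)$ to $s$. This is a connected set containing $s$ and $\mu(s)$. Apart from
$\nu(s)$, no piece on the path is equal or adjacent to $K'$. Hence
$U_s\cap K'=\mu(s)$, and so $c\notin U_s$. It follows that $s$ and $\mu(s)$ lie in
the same branch at $c$. The partition of $S$ by branches is thus the preimage
under $\mu$ of the corresponding partition of $\mu(S)$, and $c$ is a center of
$S$.
\end{proof}

\subsection{Splitting the lists of a connected input}\label{sub:splitting}

Let $\GG$ be a connected digraph, and let its lists $D_v$ be subuniverses of
$(H;\cF)$. For each arc $u\to v$, let $R_{uv}$ be a subdirect subuniverse of
$D_u\times D_v$ that consists of arcs of $\HH$. Define a digraph $\widetilde\GG$ on
the pairs $(v,x)$ with $x\in D_v$. Its arcs are $(u,x)\to(v,y)$ for
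$(x,y)\in R_{uv}$.

By subdirectness, a walk of $\GG$ starting at $v$ lifts to a walk of
$\widetilde\GG$ starting at any given $(v,x)$. So every component of
$\widetilde\GG$ projects onto $\GG$. Moreover $\GG$ is balanced. Otherwise, lifting
many repetitions of one closed walk would reach arbitrarily distant levels of
$\HH$. Let $W$ be the bottom level of $\GG$.

\begin{proposition}\label{prop:split}
Suppose that each $D_v$ is irreducible and has at least two elements. In
Setting~I, suppose also that each $R_{uv}$ is irreducible. Then there are a
component $C$ of $\widetilde\GG$ and a set $Y\subseteq H$ such that
\begin{enumerate}[(i)]
\item for each $w\in W$, the set $D_w\cap Y$ is a subuniverse that contains every
$x$ with $(w,x)\in C$;
\item $D_w\not\subseteq Y$ for some $w\in W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take any component $C$ of $\widetilde\GG$. Shift the levels of $\GG$ so that
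$\lvl(v)=\lvl(x)$ for all $(v,x)\in C$, and let $J$ be the interval of levels of
$\GG$. The image of $C$ in $\HH$ lies in a $J$-piece $K$. By \eqref{eq:levels}, the
bottom level of $K$ satisfies (i). If it also satisfies (ii), we are done.

So assume that $D_w$ is contained in the bottom level of $K$ for all $w\in W$.
Lifting walks that end in $W$ shows that each $D_v$ lies in $K$, on the level
$\lvl(v)$.

\medskip\noindent\emph{Claim 1. Each $D_v$ has a center.}

Take a walk in $\GG$ that starts at $v$ and visits every level. As the walk
proceeds, the set of levels visited so far runs through intervals
$\{\lvl(v)\}=J_0\subset J_1\subset\dots\subset J_h=J$, each with one more element
than the last. For $x\in D_v$, let $X_i(x)$ be the component of $\HH_{J_i}$ that
contains $x$. Lifting the walk shows that it is a $J_i$-piece.

The map $X_0$ is injective and $X_h$ is constant. Let $i\geq1$ be least such that
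$X_i$ is constant, say with value $K'$. Then $X=X_{i-1}$ is a nonconstant map
$D_v\to\cP(K',J_{i-1})$.

We check that $X$ is a homomorphism. Stop the walk as soon as it has visited all
of $J_{i-1}$. Given $x_1,\dots,x_k\in D_v$, lift this segment to walks from $x_j$ to
some $x_j'$. The tuple $\mathbf x'$ is extreme for $J_{i-1}$, so
$f(\mathbf x')\in f(X(x_1),\dots,X(x_k))$. Applying $f$ to the lifted walks joins
$f(\mathbf x)$ to $f(\mathbf x')$. As $f(\mathbf x)\in D_v$ is on the level
$\lvl(v)$, this walk stays in $\HH_{J_{i-1}}$. Hence
$X(f(\mathbf x))=f(X(x_1),\dots,X(x_k))$.

By Lemma~\ref{lem:center}, the image of $X$ has a center. Since $x\in X(x)$, this
is also a center of $D_v$. Claim~1 is proved.

\medskip\noindent\emph{Claim 2. If $u\to v$, then any center $c$ of $D_u$ equals
any center $c'$ of $D_v$.}

Suppose that $c\neq c'$, and write $R=R_{uv}$. Let $P$ be the part of $D_u$ in the
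branch at $c$ that contains $c'$. Let $P'$ be the part of $D_v$ in the branch at
$c'$ that contains $c$.

If $(x,y)\in R$ and $x\notin P$, then $y$ equals $c$ or lies in the same branch at
$c$ as $x$. In either case the path from $y$ to $c$ avoids $c'$. Therefore
\begin{equation}\label{eq:or}
x\in P\ \text{ or }\ y\in P'\qquad\text{for all }(x,y)\in R.
\end{equation}
Each list meets at least two branches at its center, so $P\ne D_u$ and
$P'\ne D_v$. By \eqref{eq:or} and subdirectness, $P$ and $P'$ are nonempty. They
are thus classes of the two branch congruences.

\emph{Setting I.} Pull the branch congruences back to congruences $\alpha$ and
$\alpha'$ of $R$. If $R$ misses $P\times P'$, then the conditions $x\in P$ and
$y\in P'$ split $R$ into two parts. These are exactly the classes of
$\alpha\vee\alpha'$, so $R$ has a two-element quotient, a contradiction.

If $R$ meets $P\times P'$, then $\alpha\cup\alpha'$ is connected by \eqref{eq:or}.
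The tolerance $(\alpha\circ\alpha')\cap(\alpha'\circ\alpha)$ contains
$\alpha\cup\alpha'$, so it equals $R^2$. Hence every $\alpha$-class meets every
$\alpha'$-class. This gives a pair with $x\notin P$ and $y\notin P'$, contrary to
\eqref{eq:or}.

\emph{Setting II.} Since $P$ is not 2-absorbing, there are $a\in P$ and $x\in D_u$
with $a\cdot x\notin P$. As $P$ is a congruence class, $x\notin P$, and
$a'\cdot x\notin P$ for every $a'\in P$. Choose $b$ with $(x,b)\in R$. Then
$b\in P'$ by \eqref{eq:or}.

For any $y\in D_v\setminus P'$, choose $a'$ with $(a',y)\in R$. Then $a'\in P$. From
$(a'\cdot x,\,y\cdot b)\in R$ we get $y\cdot b\in P'$. Since $P'$ is a congruence
class, $D_v\cdot P'\subseteq P'$. So $P'$ is 2-absorbing, a contradiction. Claim~2
is proved.

\medskip
As $\GG$ is connected, all lists have a common center $c$. Let $Y$ be a branch at
$c$ that meets some list. Replace $C$ by a component of $\widetilde\GG$ that
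contains a pair $(v,x)$ with $x\in Y$. No list contains $c$, so the whole image of
$C$ lies in $Y$. Each $D_w\cap Y$ is then a class of a congruence with at least
two classes, which gives (i) and (ii).
\end{proof}

\subsection{Commutative polymorphisms}

\begin{theorem}\label{thm:commutative}
Let $\cdot$ be an idempotent commutative polymorphism of an oriented tree $\HH$.
Every arc consistent system of subuniverses of $(H;\cdot)$ has a solution.
\end{theorem}

\begin{proof}
We work in Setting~II. Pass to a subsystem $(D_v)_{v\in G}$ that is minimal among
the arc consistent systems of subuniverses. It suffices to show that all its
lists are singletons.

First we show that the lists are irreducible. Fix a binary term $t$. Any two
subuniverses that absorb $D_v$ via $t$ intersect, as both contain $t(a,b)$ for $a$
from the first and $b$ from the second. So there is a least one, $D_v^t$. For an
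arc $u\to v$, the out-neighbors of $D_u^t$ in $D_v$ absorb $D_v$ via $t$, and hence
include $D_v^t$. The same holds for in-neighbors. Thus the system $(D_v^t)$ is arc
consistent, and $D_v^t=D_v$ by minimality.

Suppose that some list has at least two elements. Let $\GG_0$ be a connected
component of the subgraph induced on the vertices with such lists. Apply
Proposition~\ref{prop:split} to $\GG_0$, with $R_{uv}$ consisting of all arcs from
$D_u$ to $D_v$.

For $v\in G_0$, replace $D_v$ by $\{x\mid(v,x)\in C\}$. The system stays arc
consistent within $\GG_0$, because $C$ is a component. It stays arc consistent on
the arcs between $\GG_0$ and the rest of $\GG$, because their outer ends have
singleton lists. By Observation~\ref{obs:generate}, the generated subuniverses
form an arc consistent subsystem. It is proper by (i) and (ii), a contradiction.
\end{proof}

\subsection{Symmetries of odd order}

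\begin{theorem}\label{thm:odd}
Let $\HH$ be an oriented tree, and let $\cF$ be a set of idempotent polymorphisms
such that $(H;\cF)$ is Taylor. Let a group $\Gamma$ of odd order act on a digraph
$\GG$ by automorphisms. If a system of subuniverses is constant on the orbits of
$\Gamma$ and has a solution, then it has a solution that is constant on the
orbits.
\end{theorem}

\begin{proof}
We work in Setting~I. Pass to a subsystem $(D_v)_{v\in G}$ that is minimal among
the systems satisfying the hypothesis. Again it suffices to show that all lists
are singletons.

The solutions form a subalgebra of $(H;\cF)^G$, on which $\Gamma$ acts by the
automorphisms $h\mapsto h\circ\gamma^{-1}$. Let $\mathbf B$ be a minimal
$\Gamma$-invariant subalgebra of it. By Proposition~\ref{prop:minimal}, $\mathbf B$
is irreducible. Its projections to the coordinates form a system that satisfies
the hypothesis, so they are the lists $D_v$. For an arc $u\to v$, let $R_{uv}$ be
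the projection of $\mathbf B$ to $(u,v)$. All $D_v$ and $R_{uv}$ are homomorphic
images of $\mathbf B$, so they are irreducible.

Suppose that some list has at least two elements. Choose $\GG_0$ as in the
previous proof, and apply Proposition~\ref{prop:split} to it. Take $h\in B$ with
$(v,h(v))\in C$ for one $v\in G_0$. Since $\GG_0$ is connected, this holds for all
$v\in G_0$. In particular, $h$ maps the bottom level $W$ of $\GG_0$ into $Y$.

The translates $\gamma\GG_0$ are components of the same induced subgraph, and
$\gamma W$ is the bottom level of $\gamma\GG_0$. Replace $D_v$ by $D_v\cap Y$ for
all $v\in\bigcup_\gamma\gamma W$. By (i) and (ii), this gives a strictly smaller
system of subuniverses, and it is still constant on orbits.

We exhibit a solution of this system. For each translate choose one $\gamma$ that
maps $\GG_0$ onto it, and use $h\circ\gamma^{-1}$ there. Use $h$ on the remaining
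vertices. All these maps belong to $B$, so they agree on the vertices with
singleton lists. Every arc between a translate and the rest of $\GG$ has such a
vertex as its outer end. We thus obtain a solution, contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\HH$ is a core and that its cyclic polymorphisms are
idempotent.

If $\HH$ has a commutative polymorphism, then Observation~\ref{obs:generate} and
Theorem~\ref{thm:commutative} show that it has tree duality. This proves (1).

Suppose that $\alg\HH$ is Taylor, and let $n\geq3$ be odd. The group
$\mathbb Z_n$ acts on $\HH^n$ by cyclic shifts. Give the list $\{x\}$ to each
vertex $(x,\dots,x)$, and the list $H$ to all other vertices. Any projection is a
solution. By Theorem~\ref{thm:odd}, $\HH$ has an idempotent cyclic polymorphism of
arity $n$.

A cyclic polymorphism $f$ of even arity yields the commutative polymorphism
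$f(x,y,\dots,x,y)$. Together with Theorem~\ref{thm:dichotomy}, this proves (2). In
case (3), the previous paragraph shows that $\alg\HH$ is not Taylor. Hence $\HH$
has no cyclic polymorphism, and $\CSP(\HH)$ is \textbf{NP}-complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AC}]
By Theorem~\ref{thm:main}, both algorithms solve $\CSP(\HH)$ exactly when $\HH$
has a commutative polymorphism. It remains to test this condition.

Whether an oriented tree maps to a given digraph can be decided by arc
consistency. So we can find the core of $\HH$ in polynomial time, by repeatedly
looking for a homomorphism $\HH\to\HH-x$ and passing to the component that
contains its image. Assume now that $\HH$ is a core.

Let $\GG$ arise from $\HH^2$ by identifying each $(x,y)$ with $(y,x)$. Give the
list $\{x\}$ to $(x,x)$ and the list $H$ to the other vertices. Process the
vertices of $\GG$ in turn, each time shrinking the list to a singleton in such a
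way that an arc consistent subsystem still exists. If this succeeds, we have
found a commutative polymorphism. Conversely, suppose that $\HH$ has one, which
we take to be idempotent. All lists that occur are subuniverses for it. By
Observation~\ref{obs:generate} and Theorem~\ref{thm:commutative}, the system has a
solution after each step, so the procedure cannot get stuck.
\end{proof}

\section{Almost all oriented trees are hard}

A random tree contains copies of any fixed hard tree, but a copy need not survive
in the core. We therefore look for copies that are pieces and that lie across
every long path.

\begin{lemma}\label{lem:inherit}
If an oriented tree $\HH$ has an idempotent ternary cyclic polymorphism $f$, then
so does each of its pieces $K$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the component of $K^3$ that contains the constant tuples. The map
$f$ preserves levels on $\Delta$, and so it sends $\Delta$ into $K$.

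Suppose that a component $Z$ of $K^3$ is fixed by the cyclic shift. A walk from
$(x,y,z)\in Z$ to $(y,z,x)$ changes all three levels by the same amount, which
must be zero. So the entries of each tuple in $Z$ have a common level. Let $I$ be
the interval of these levels. The three projections of $Z$ are equal, and they
lie in one $I$-piece. By Lemma~\ref{lem:climb}, $Z$ contains a constant tuple, so
$Z=\Delta$.

The other components thus fall into orbits of size three. Use the first
projection on one component of each orbit, extend it to the orbit by cyclicity,
and use $f$ on $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Fix a core oriented tree $\FF$ whose algebra is not Taylor, for example one from
\cite{triads} or \cite{BBSW}. Let $p_1,\dots,p_m$ be a path in $\FF$ from a bottom
vertex to a top vertex. Say that a path in an oriented tree $\TT$
\emph{traverses} $\FF$ if it has consecutive vertices $q_0,\dots,q_{m+1}$ with the
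following properties. First, $q_0\to q_1$ and $q_m\to q_{m+1}$. Second, after these
two arcs are deleted, the component of $q_1$ is a copy of $\FF$ in which $q_i$
corresponds to $p_i$. This copy is then a piece of $\TT$.

Let $r$ retract $\TT$ onto its core $\HH\subseteq\TT$. As $r$ fixes a vertex, it
preserves levels, and $\HH$ has the same height as $\TT$. Suppose that a path
contained in $\HH$ traverses $\FF$ in $\TT$. Then $r$ fixes $q_1$, so it maps the
copy of $\FF$ into itself. Since $\FF$ is a core, it maps the copy onto itself.
Hence the copy is a piece of $\HH$. By Lemma~\ref{lem:inherit} and
Theorem~\ref{thm:main}, $\CSP(\TT)$ is \textbf{NP}-complete.

Put $L=\lceil n^{1/7}\rceil$. It remains to show that, with probability tending to
one, $\TT_n$ has height at least $L$ and each of its paths with $L$ edges
traverses $\FF$.

\emph{The height.} There are $n^{n-2}$ trees on $\{1,\dots,n\}$. Exactly
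$(d+1)n^{n-d-2}$ of them contain a given path with $d$ edges. So the vertices $1$
and $2$ have distance $d$ with probability at most $(d+1)/n$. Their distance
therefore exceeds $n^{1/3}$ with probability $1-O(n^{-1/3})$. Given the underlying
tree, their difference in level is a sum of $d$ independent random signs. For
$d>n^{1/3}$, its absolute value is below $L$ with probability $O(Ln^{-1/6})=o(1)$.

\emph{The paths.} Rooted labeled oriented trees have the exponential generating
function
\[
Y(z)=\sum_{j\geq1}\frac{(2j)^{j-1}}{j!}\,z^j,\qquad\text{and}\qquad
Y(\varrho)=\tfrac12\ \text{ for }\ \varrho=\tfrac1{2e}.
\]
As in Joyal's proof of Cayley's formula \cite{Joyal}, we cut a tree along a marked
path. If the path has $L$ edges and a chosen first vertex, we get a rooted tree
followed by $L$ pairs, each consisting of a direction and a rooted tree. At
$z=\varrho$, each pair contributes the factor $2Y(\varrho)=1$.

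Group the pairs into $\lfloor L/(m+1)\rfloor$ blocks of $m+1$ consecutive pairs,
and a remainder. The blocks that describe a traversal of $\FF$ have some total
weight $\delta>0$, which depends only on $\FF$. So the generating function of trees
with a marked path that does not traverse $\FF$ has a value of at most
$(1-\delta)^{\lfloor L/(m+1)\rfloor}$ at $\varrho$. Its coefficients are
nonnegative. Hence the expected number of such paths in $\TT_n$ is at most
\[
\frac{n!\,\varrho^{-n}}{2^{n-1}n^{n-2}}\,(1-\delta)^{\lfloor L/(m+1)\rfloor}
=O\bigl(n^{5/2}(1-\delta)^{L/(m+1)}\bigr)=o(1).\qedhere
\]
\end{proof}

\section{A special tree that is not always absorbing}

We now prove Theorem~\ref{thm:example}. The minimal paths used below are those of
Bul\'in, Deli\'c, Jackson and Niven \cite{BDJN}, and so is the way of extending an
operation along them.

\subsection{The construction}

Define a commutative idempotent operation $*$ on $L=\{a,b,c,r\}$ by
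\[
a*b=b,\qquad b*c=c,\qquad c*a=a,\qquad \ell*r=\ell\ \text{ for all }\ell\in L.
\]
Every subset of $L$ is closed under $*$. Let
$E=\{0,1\}\cup\{\ell_i\mid\ell\in L,\ i\in\{1,2\}\}$, and write
$U_i=\{\ell_i\mid\ell\in U\}$ for $U\subseteq L$. Define a commutative idempotent
operation on $E$ by
\[
0\cdot e=0,\qquad 1\cdot e=1\ \text{ for }e\neq0,\qquad
\ell_i\cdot\ell'_j=(\ell*\ell')_{\min\{i,j\}}.
\]
Let $\alpha$ be the equivalence on $E$ whose only nontrivial class is
$\{1\}\cup L_1$. Let $\beta$ have the classes $\{0,1\}$ and $\{\ell_1,\ell_2\}$ for
$\ell\in L$. Both are congruences of $(E;\cdot)$.

Regard each $e\in E$ as an arc from its $\alpha$-class to its $\beta$-class. This
gives an oriented tree $\TT$ of height one, in which five paths of length two
leave a common vertex. The operation $\cdot$ induces operations on both levels of
$\TT$.

Let $F_1,\dots,F_k$ be all the subuniverses of $(E;\cdot)$. For
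$I\subseteq\{1,\dots,k\}$, let $\QQ_I$ be the concatenation of $k+2$
\emph{segments}, numbered $0,\dots,k+1$. Segment $i$ is a single forward arc if
$i\in I\cup\{0,k+1\}$. Otherwise it is a zigzag, consisting of a forward, a
backward and a forward arc. The ends of the segments are called \emph{joints}.
Each $\QQ_I$ is a minimal path of height $k+2$, and $\QQ_I$ maps to $\QQ_{I'}$ if
and only if $I\subseteq I'$.

The special tree $\HH$ is obtained from $\TT$ by replacing each arc $e$ with a
copy $\PP_e$ of $\QQ_{I(e)}$, where $I(e)=\{i\mid e\in F_i\}$.

\subsection{A commutative polymorphism}

For arcs $e,e'$ of $\TT$ we have $I(e)\cap I(e')\subseteq I(e\cdot e')$. Consider
the subgraph of $\PP_e\times\PP_{e'}$ induced on the pairs whose entries have equal
levels. We map it to $\PP_{e\cdot e'}$, treating the arcs between levels $i$ and
$i+1$ together.

If segment $i$ of $\PP_{e\cdot e'}$ is a single arc, we send all these arcs to it.
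Otherwise segment $i$ is a zigzag in $\PP_e$ or in $\PP_{e'}$, and we project to one
such factor. A pair with both incoming and outgoing arcs consists of two joints,
and both rules send it to the joint on its level. We send isolated pairs to that
joint as well. This defines a homomorphism $\varphi_{e,e'}$.

Fix a linear order of $E$, and define $x\cdot y=y\cdot x$ on $H$ as follows.
\begin{itemize}
\item If $x$ and $y$ have different levels, take the lower one.
\item If both are bottom vertices or both are top vertices, use the operations
on the levels of $\TT$.
\item If both are interior vertices of $\PP_e$ on the same level, take the one
nearer to the initial vertex of $\PP_e$.
\item If $x\in\PP_e$ and $y\in\PP_{e'}$ are interior vertices on the same level and
$e<e'$, take $\varphi_{e,e'}(x,y)$.
\end{itemize}
The first rule preserves arcs, since the difference of levels is constant on the
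components of $\HH^2$. The third rule preserves arcs, since distinct vertices of
a path on the same level have distance at least two. The last two rules agree
with the second at the ends of the paths. So $\cdot$ is an idempotent commutative
polymorphism of $\HH$.

\subsection{The absorption-free subalgebra}

A homomorphism $\QQ_{\{i\}}\to\HH$ maps into a single path $\PP_e$, and it can do so
exactly when $e\in F_i$. Hence every $F_i$, viewed as a set of pairs of vertices,
is primitive positive definable in $\HH$. In particular $E$ is a subuniverse of
$(\alg\HH)^2$, and we now give $E$ this algebra structure. The sets $F_i$ are its
subuniverses, and $\alpha$ and $\beta$ are the kernels of its two projections.

Let $\emptyset\neq U\subseteq V\subseteq L$. All sets in the chain
\[
\{0,1\}\xrightarrow{\ \alpha\ }\{0\}\cup U_1\xrightarrow{\ \beta\ }\{1\}\cup U_2
\xrightarrow{\ \alpha\ }V_1\cup U_2\xrightarrow{\ \beta\ }V_1
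\]
are among the $F_i$. Restrict each indicated congruence to the two neighboring
sets, and compose. This defines the relation
\[
S_{U,V}=(\{0\}\times V_1)\cup(\{1\}\times U_1).
\]

Next let $|V|\geq2$, and let $v\in V$ satisfy $\ell*v=\ell$ for all $\ell\in V$. In
the same way, the chain
\[
V_1\xrightarrow{\ \beta\ }(V\setminus\{v\})_1\cup\{v_2\}\xrightarrow{\ \alpha\ }\{1,v_2\}
\xrightarrow{\ \beta\ }\{0,v_1\}\xrightarrow{\ \alpha\ }\{0,1\}
\]
defines the graph of a map $\psi_V\colon V_1\to\{0,1\}$. It sends $v_1$ to $1$ and
all other elements to $0$.

For $V=\{a,b,r\}$, the formula
\[
\exists w\ \bigl(S_{\{a,r\},V}(x,w)\wedge S_{\{b,r\},V}(y,w)\wedge\psi_V(w)=z\bigr)
\]
defines the Horn clause $x\wedge y\Rightarrow z$ on $\{0,1\}$. The sets $\{0\}$ and
$\{1\}$ are among the $F_i$ as well. So Horn satisfiability reduces to
$\CSP(\HH)$, which is therefore \textbf{P}-hard. It is in \textbf{P} by
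Theorem~\ref{thm:main}.

The Horn clause and $\{0\}$ define the relation $\{0,1\}^n\setminus\{(1,\dots,1)\}$
for every $n$. If $\{1\}$ absorbed $\{0,1\}$ via an $n$-ary operation, that
operation would map the $n$ tuples with a single zero to $(1,\dots,1)$. So $\{1\}$
does not absorb $\{0,1\}$.

The map $\psi_{\{a,b\}}$ is an isomorphism that sends $a_1$ to $1$ and $b_1$ to $0$.
Hence $\{a_1\}$ does not absorb $\{a_1,b_1\}$. Likewise $\{b_1\}$ does not absorb
$\{b_1,c_1\}$, and $\{c_1\}$ does not absorb $\{c_1,a_1\}$.

Let $Z$ absorb the subuniverse $C=\{a_1,b_1,c_1\}$. If $a_1\in Z$, then
$Z\cap\{a_1,b_1\}$ absorbs $\{a_1,b_1\}$, and so $b_1\in Z$. Similarly $b_1\in Z$
implies $c_1\in Z$, and $c_1\in Z$ implies $a_1\in Z$. Thus $Z=C$. Finally, $\beta$ is
trivial on $C$, so $C$ is isomorphic to a subalgebra of $\alg\HH$ on the top level.
This proves Theorem~\ref{thm:example}.\qed

\section{Discussion}

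Theorems~\ref{thm:commutative} and~\ref{thm:odd} allow lists and do not require
the full polymorphism algebra. They therefore apply equally to oriented trees
expanded by unary relations.

We have not treated bounded width, and nothing above depends on the conjecture in
\cite{Bulin}. For general templates, bounded width and the existence of cyclic
polymorphisms of all odd arities are incomparable. The directed triangle has only
the first property, and linear equations modulo two have only the second.

Our criterion is algebraic. It does not describe the hard trees by forbidden
subgraphs, and we do not know whether a description of that kind exists.

The recursion of Section~5 rests on Lemma~\ref{lem:climb}, which uses the linear
order of the levels. This order is lost once the arcs carry colors.

\begin{problem*}
Which sets of arities of cyclic polymorphisms occur for oriented trees whose arcs
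are partitioned into two or more relations?
\end{problem*}

\end{document}
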